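\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Thesis}[Theorem]{Thesis}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\K}{\mathfrak K}
\newcommand{\Z}{\mathbb Z}
\newenvironment{Proof}[2][Proof]
 {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\square_{\ref{#2}}$}}
 {\end{proof}}

\begin{document}

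\title[No universal reduced torsion free group]{A short proof that there is no
universal reduced torsion free Abelian group when
$\mu^+<\lambda=\cf(\lambda)<\mu^{\aleph_0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that if $\mu^+<\lambda=\cf(\lambda)<\mu^{\aleph_0}$, then no
reduced torsion free Abelian group of cardinality $\lambda$ contains copies of
all the others. We give a short self-contained proof in ZFC, which also shows
that fewer than $\mu^{\aleph_0}$ such groups cannot do so jointly. It rests on
one observation: in such a group an element has at most one ``$p$-part'' for
each prime $p$, and every homomorphism preserves $p$-parts. The theorem then
follows by counting. A similar count gives Shelah's theorem on reduced
separable $p$-groups, under its original covering assumption.
\end{abstract}

\maketitle

\section*{Table of Contents}

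\noindent \S0 - INTRODUCTION\smallskip

\noindent \S1 - THE GUESSING THAT IS NEEDED\smallskip

\noindent \S2 - REDUCED TORSION FREE GROUPS: PROOF OF THE THEOREM\smallskip

\noindent \S3 - THE SAME COUNT FOR $\K^{rs(p)}$\smallskip

\noindent \S4 - ON OTHER CARDINALS\smallskip

\noindent \S5 - PROBLEMS\smallskip

\noindent REFERENCES

\setcounter{section}{-1}
\section{Introduction}

\noindent{\bf Context.}\quad All groups are Abelian, and an embedding is any
one-to-one homomorphism; its range need not be pure. The only background
assumed is recalled in \ref{notation}. For the general problem of universal
models see Kojman, Shelah \cite{409}, \cite{447} and the survey of
D\v{z}amonja \cite{Dz}; for later work on groups see Shelah \cite{820}.
\medskip

Let $\K^{rtf}$ be the class of reduced torsion free groups and
$\K^{rtf}_\lambda$ the class of its members of cardinality $\lambda$. A group
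in $\K^{rtf}_\lambda$ is universal if it contains a copy of each member of
$\K^{rtf}$ of cardinality at most $\lambda$. We prove the following.

\begin{Theorem}\label{main}
Assume that $\mu$ is infinite and $\mu^+<\lambda=\cf(\lambda)<\mu^{\aleph_0}$.
Then
\begin{description}
\item[$(\alpha)$] $\K^{rtf}_\lambda$ has no universal member;
\item[$(\beta)$] moreover, if $i^*<\mu^{\aleph_0}$ and
$H_i\in\K^{rtf}_\lambda$ for $i<i^*$, then some $G\in\K^{rtf}_\lambda$ embeds
into none of the $H_i$.
\end{description}
\end{Theorem}

For pure embeddings, $(\alpha)$ is due to Kojman and Shelah \cite{455}. They
quote a club guessing theorem, attach to a filtered group an invariant modulo
the guessing ideal, and show that pure embeddings respect it. The invariant
records failures of divisibility, and an arbitrary embedding may destroy
these.

Shelah overcame this in two ways. The main result of \cite{552}, Lemma 3.3
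there, is Theorem \ref{main} under two further assumptions:
$2^{\aleph_0}<\lambda$, and a weak hypothesis from pcf theory. Its proof
analyzes ideals and ultrafilters on the set of primes along a chain of
elementary submodels. In \cite[\S1]{622} he obtained $(\alpha)$ in ZFC. There
he shows that every member of $\K^{rtf}$ has a ``full'' pure extension, and
that embeddings of full groups preserve failures of infinite divisibility.
This takes the place of purity, so that the method of \cite{455} applies.

The present proof never has to preserve a failure of divisibility. It follows

\begin{Thesis}
A reduced torsion free group should be viewed as a set with countably many
partial functions, one for each prime, which commute with all homomorphisms.
\end{Thesis}

These functions are the $p$-parts of \ref{part}. In a product of free
$\Z_{(p)}$-modules, one for each $p$, they are just the coordinate
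projections. So one element can carry a sequence $a$ of ordinals below $\mu$,
and $a$ can be read from the image of that element under an embedding. There
are $\mu^{\aleph_0}$ sequences and only $\lambda$ possible readings. No full
extensions, generators and relations, invariants modulo an ideal, elementary
submodels or pcf theory are needed. Nor is a club guessing theorem quoted: the
weak form we use is proved in two paragraphs.

Several ingredients come from the earlier work. Lemma \ref{guess} is a weak
form of Shelah's club guessing, and its proof is his method of shrinking clubs
(see \cite{409}). Locating an element between consecutive points of a guessed
set is the idea behind the Kojman--Shelah invariants. Structures with
countably many unary functions are treated by those invariants in
\cite[\S2]{552}. The divisibility conditions of \ref{part} occur in
\cite[1.3]{622}, where they describe the witnesses to fullness, and a
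computation like \ref{unique}(2) ends the proof of \cite[1.2]{622}. What is
added here is to use the unique witness as the value of a function, to realize
these functions as projections, and to replace the invariants by a direct
count.

The whole proof of \ref{main} is in \S1 and \S2. The rest consists of
complements: in \S3 we reprove the non-existence result of \cite[\S5]{552} on
$p$-groups, and in \S4 we consider other cardinals.

\begin{Notation}\label{notation}
$\bP$ is the set of primes, and $\Z_{(p)}$ is the ring of rationals with
denominator prime to $p$. For a group $G$ let
$p^\omega G=\bigcap_{n<\omega}p^nG$. A torsion free group $G$ is reduced if
$\mathbb Q$ does not embed into it; equivalently, if
$\bigcap_{p\in\bP}p^\omega G=\{0\}$.

The pure closure of a subset $X$ of a torsion free group $A$ is
\[G=\{z\in A: nz\in\langle X\rangle\text{ for some }n>0\}.\]
It has cardinality at most $|X|+\aleph_0$, and $p^\omega G=G\cap p^\omega A$.
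See \cite{Fu}.

A club is a closed unbounded set. If $\cf(\delta)>\aleph_0$, the intersection
of fewer than $\cf(\delta)$ clubs of $\delta$ is a club. If $\lambda$ is
regular and uncountable, and we are given fewer than $\lambda$ partial
functions from $\lambda$ to $\lambda$, then the ordinals $\delta<\lambda$
closed under all of them form a club.
\end{Notation}

\section{The guessing that is needed}

\begin{Lemma}\label{guess}
Assume that $\mu$ is infinite and $\mu^+<\lambda=\cf(\lambda)$. Then there is
a set $\cC$ of at most $\lambda$ strictly increasing functions
$c:\mu\to\lambda$ such that for every club $E$ of $\lambda$, some $c\in\cC$
has $\Rang(c)\subseteq E$.
\end{Lemma}

\begin{Proof}{guess}
For each $\delta<\lambda$ of cofinality $\mu^+$ fix a club $e_\delta$ of
$\delta$ of order type $\mu^+$. Let $\cX$ be the family of all proper initial
segments of the sets $e_\delta$. It consists of at most $\lambda$ sets, each
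of cardinality at most $\mu$, and
\begin{description}
\item[$(*)$] for every club $E$ of $\lambda$ there is $X\in\cX$ with
$|X\cap E|=\mu$.
\end{description}
[Why? Take $\delta\in E$ with $\otp(E\cap\delta)=\mu^+$. Then
$\cf(\delta)=\mu^+$ and $E\cap e_\delta$ is a club of $\delta$, so it has
order type $\mu^+$. Cut $e_\delta$ at the $\mu$-th element of
$E\cap e_\delta$.]

It suffices to find a club $D$ such that every club includes a member of
\[\cX_D=\{X\cap D: X\in\cX,\ |X\cap D|=\mu\},\]
for then $\cC$ is obtained by enumerating the first $\mu$ elements of each
member of $\cX_D$. Suppose there is no such $D$. Choose a decreasing sequence
of clubs $\langle D_i:i\le\mu^+\rangle$ such that $D_{i+1}$ includes no member
of $\cX_{D_i}$; at limit stages take intersections, which are clubs as
$\mu^+<\lambda$. By $(*)$ there is $X\in\cX$ with $|X\cap D_{\mu^+}|=\mu$. For
every $i<\mu^+$ we then have $X\cap D_i\in\cX_{D_i}$, so $X$ meets
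$D_i\setminus D_{i+1}$. These $\mu^+$ sets are pairwise disjoint, whereas
$|X|\le\mu$, a contradiction.
\end{Proof}

\section{Reduced torsion free groups: proof of the theorem}

\begin{Definition}\label{part}
Let $G$ be a group, $x,y\in G$ and $p\in\bP$. We call $x$ a {\em $p$-part} of
$y$ in $G$ if
\[y-x\in p^\omega G\qquad\text{and}\qquad x\in q^\omega G\ \text{ for every
prime }q\ne p.\]
\end{Definition}

\begin{Fact}\label{unique}
\begin{enumerate}
\item If $f:G\to H$ is a homomorphism and $x$ is a $p$-part of $y$ in $G$,
then $f(x)$ is a $p$-part of $f(y)$ in $H$.
\item If $H\in\K^{rtf}$, then each $h\in H$ has at most one $p$-part in $H$.
When it exists we denote it by $h_p$.
\end{enumerate}
\end{Fact}

\begin{Proof}{unique}
1) For every prime $q$, $f$ maps $q^\omega G$ into $q^\omega H$.

\noindent 2) Let $x,x'$ be $p$-parts of $h$. Then $x-x'\in q^\omega H$ for
$q\neq p$, and $x-x'=(h-x')-(h-x)\in p^\omega H$. As $H$ is reduced, $x=x'$.
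\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}]{main}
Let $\cC$ be as in \ref{guess}. For $p\in\bP$ let $A_p$ be the free
$\Z_{(p)}$-module with basis $\{x_{p,\alpha}:\alpha<\lambda\}$. Let
$A=\prod_{p\in\bP}A_p$, and identify $A_p$ with the subgroup of elements
vanishing outside the coordinate $p$. Since $p^\omega A_p=\{0\}$ and
$pA_q=A_q$ for $q\ne p$,
\[p^\omega A=\{y\in A: y(p)=0\}.\]
Hence $A\in\K^{rtf}$, and the $p$-part of any $y\in A$ is its coordinate
$y(p)$.

For $a:\bP\to\mu$ and $c\in\cC$ put
\[y_{a,c}=\langle x_{p,\,c(a(p))}:p\in\bP\rangle\in A,\]
and let $G_a$ be the pure closure in $A$ of
\[\{x_{p,\alpha}:p\in\bP,\ \alpha<\lambda\}\cup\{y_{a,c}:c\in\cC\}.\]
Then $G_a\in\K^{rtf}_\lambda$, and by purity $x_{p,\,c(a(p))}$ is the $p$-part
of $y_{a,c}$ in $G_a$ too. We shall show:
\begin{description}
\item[$\otimes$] if $H\in\K^{rtf}_\lambda$, then $G_a$ embeds into $H$ for at
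most $\lambda$ functions $a$.
\end{description}
This suffices. There are $\mu^{\aleph_0}$ functions $a$, and
$|i^*|\cdot\lambda<\mu^{\aleph_0}$, so some $G_a$ embeds into no $H_i$. That
is $(\beta)$, and $(\alpha)$ is the case $i^*=1$.

To prove $\otimes$ we may assume that the set of elements of $H$ is $\lambda$.
Say that a pair $(c,h)\in\cC\times H$ {\em codes} $a$ if for every $p\in\bP$
the $p$-part $h_p$ exists and, as an ordinal, satisfies
\[c(a(p))\le h_p<c(a(p)+1).\]
The intervals $[c(\xi),c(\xi+1))$ for $\xi<\mu$ are pairwise disjoint, so a
pair codes at most one function. There are only $\lambda$ pairs. So it remains
to check that if $f:G_a\to H$ is an embedding, then some pair codes $a$.

Each function $g_p:\alpha\mapsto f(x_{p,\alpha})$ is one-to-one from $\lambda$
into $\lambda$. Let $E$ be the club of ordinals closed under all the $g_p$ and
$g_p^{-1}$, so that
\[\alpha<\delta\ \Leftrightarrow\ g_p(\alpha)<\delta\qquad
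\text{for }\delta\in E,\ \alpha<\lambda,\ p\in\bP.\]
Choose $c\in\cC$ with $\Rang(c)\subseteq E$ and let $h=f(y_{a,c})$. Fix $p$
and let $\alpha=c(a(p))$. By \ref{unique}, $h_p=f(x_{p,\alpha})=g_p(\alpha)$.
Now $\alpha$ lies in the interval $[c(a(p)),c(a(p)+1))$, whose endpoints are
in $E$; hence so does $g_p(\alpha)$. Thus $(c,h)$ codes $a$.
\end{Proof}

\begin{Remark}\label{succ}
The inequality $\mu^+<\lambda$ served only to produce $\cC$. So \ref{main}
holds also for $\lambda=\mu^+<\mu^{\aleph_0}$ whenever the conclusion of
\ref{guess} does. This covers the variant \cite[3.4(1)]{552}.
\end{Remark}

\section{The same count for $\K^{rs(p)}$}

Fix a prime $p$. Let $\K^{rs(p)}$ be the class of reduced separable
$p$-groups, that is, $p$-groups $G$ with $p^\omega G=\{0\}$. In such a group
the $p$-adic topology is metrizable, so the closure of a countable set has at
most $2^{\aleph_0}$ elements. Homomorphisms are continuous.

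Here no $p$-parts are available. Following \cite[\S5]{552}, we read the
sequence from a countable set instead of one element, and a covering
assumption bounds the number of sets to be considered.

\begin{Definition}
Let $\langle\mu_n:n<\omega\rangle$ be a sequence of non-zero cardinals.
\begin{enumerate}
\item $K_n$ is the direct sum of $\mu_n$ copies of $\Z/p^{n+1}\Z$, and
$\hat B$ is the torsion subgroup of $\prod_nK_n$.
\item $Z\subseteq\hat B$ is {\em large} if, for infinitely many $n$, the
closure of $\langle Z\rangle$ in $\hat B$ contains an element whose last
non-zero coordinate is the $n$-th.
\end{enumerate}
\end{Definition}

In the notation of \cite[5.1, 5.3]{552}, ``large'' means
``$\notin I^0_{\bar\mu}$'', and clause (b) below says
$\mathbf U^{\aleph_0}_{I^0_{\bar\mu}}(\lambda)\le\lambda$. So the next theorem
includes the concluding lemma of \cite[\S5]{552}.

\begin{Theorem}\label{pgroups}
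Assume
\begin{description}
\item[(a)] $\mu^+<\lambda=\cf(\lambda)<\mu^{\aleph_0}$ and
$2^{\aleph_0}+\prod_n\mu_n<\lambda$;
\item[(b)] there is a family $\mathcal Y$ of at most $\lambda$ countable
subsets of $\lambda$ such that for every $g:\hat B\to\lambda$, the set
$g^{-1}[Y]$ is large for some $Y\in\mathcal Y$.
\end{description}
Then, given fewer than $\mu^{\aleph_0}$ members of $\K^{rs(p)}_\lambda$, some
member of $\K^{rs(p)}_\lambda$ embeds into none of them.
\end{Theorem}

\begin{Proof}{pgroups}
By (a), $\mu$ is infinite and $|\hat B|<\lambda$. Let $\cC$ be as in
\ref{guess}. Fix a set $\mathcal A$ of $\mu^{\aleph_0}$ strictly increasing
functions $a:\omega\to\mu$ whose ranges have pairwise finite intersections.
[Identify $\mu$ with the tree ${}^{\omega>}\mu$, and from each branch take the
first $\omega$ elements in the order of $\mu$.]

For $\alpha<\lambda$ let $K_{n,\alpha}$ be a copy of $K_n$. Let $T$ be the
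torsion subgroup of $\prod_n\bigoplus_{\alpha<\lambda}K_{n,\alpha}$, so
$T\in\K^{rs(p)}$, and let $S=\bigoplus_{n,\alpha}K_{n,\alpha}\subseteq T$. For
$a\in\mathcal A$ and $c\in\cC$ let $j_{a,c}:\hat B\to T$ be the embedding
which, in the $n$-th coordinate, copies $K_n$ onto $K_{n,\,c(a(n))}$. Put
\[G_a=S+\sum_{c\in\cC}\Rang(j_{a,c})\ \in\ \K^{rs(p)}_\lambda.\]
As before, it is enough to fix $H\in\K^{rs(p)}_\lambda$, with set of elements
$\lambda$, and to show that $G_a$ embeds into $H$ for at most $\lambda$
members $a$ of $\mathcal A$.

For $Y\in\mathcal Y$ let $\bar Y$ be the closure of $\langle Y\rangle$ in $H$,
and for $c\in\cC$ let
\[w(c,Y)=\{\xi<\mu:\bar Y\cap[c(\xi),c(\xi+1))\ne\emptyset\}.\]
This set has at most $2^{\aleph_0}$ elements, hence at most $2^{\aleph_0}$
countable subsets. So it has infinite intersection with $\Rang(a)$ for at most
$2^{\aleph_0}$ members $a$ of $\mathcal A$. There are at most $\lambda$ pairs
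$(c,Y)$. It therefore remains to show that if $f:G_a\to H$ is an embedding,
then $\Rang(a)\cap w(c,Y)$ is infinite for some pair.

For non-zero $x\in S$ let $r(x)$ be the largest $\alpha$ such that $x$ has a
non-zero component in some $K_{n,\alpha}$. The function $r$ takes each value
fewer than $\lambda$ times. Closing under
$\alpha\mapsto\sup\{f(x):r(x)=\alpha\}$ and $f(x)\mapsto r(x)$, we get a club
$E$ such that
\[r(x)<\delta\ \Leftrightarrow\ f(x)<\delta\qquad
\text{for }\delta\in E,\ x\in S\setminus\{0\}.\]
Choose $c\in\cC$ with $\Rang(c)\subseteq E$, let $g=f\circ j_{a,c}$, and
choose $Y$ for $g$ by (b). For infinitely many $n$ there is $z_n$ in the
closure of $\langle g^{-1}[Y]\rangle$ whose last non-zero coordinate is the
$n$-th. As $g$ is a continuous homomorphism, $g(z_n)\in\bar Y$. Also
$j_{a,c}(z_n)\in S\setminus\{0\}$, and $r(j_{a,c}(z_n))=c(a(n))$ because
$c\circ a$ is increasing. By the choice of $E$,
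\[c(a(n))\le g(z_n)<c(a(n)+1).\]
So $a(n)\in w(c,Y)$ for all these $n$.
\end{Proof}

\section{On other cardinals}

We return to $\K^{rtf}$ and the notation of \S2. Below the continuum $p$-parts
suffice without any guessing; the following implies \cite[1.2]{622}.

\begin{Claim}\label{small}
If every countable member of $\K^{rtf}$ embeds into $H\in\K^{rtf}$, then
$|H|\ge2^{\aleph_0}$.
\end{Claim}

\begin{Proof}{small}
For $u\subseteq\bP$ let $y_u\in\prod_p\Z_{(p)}$ be the characteristic function
of $u$. The pure closure of $\{y_u\}\cup\bigoplus_p\Z_{(p)}$ is countable and
reduced; let $f_u$ embed it into $H$. By \ref{unique}, $u$ is the set of $p$
for which the $p$-part of $f_u(y_u)$ is non-zero. So $u\mapsto f_u(y_u)$ is
one-to-one.
\end{Proof}

For $\chi\ge\lambda$ let $\cov(\chi,\lambda^+,\lambda^+,\lambda)$ be the least
size of a family $\mathcal Y\subseteq[\chi]^{\le\lambda}$ such that each
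member of $[\chi]^{\le\lambda}$ is covered by fewer than $\lambda$ members of
$\mathcal Y$. The count of \S2 also gives the extension to singular cardinals
in \cite[8.1(2)(a)]{552}.

\begin{Claim}\label{sing}
Let $\mu,\lambda$ be as in \ref{main}, $\chi\ge\lambda$ and
$\cov(\chi,\lambda^+,\lambda^+,\lambda)<\mu^{\aleph_0}$. Then no
$H\in\K^{rtf}_\chi$ contains copies of all members of $\K^{rtf}_\lambda$.
\end{Claim}

\begin{Proof}{sing}
Take such a family $\mathcal Y$ of subsets of $H$, with
$|\mathcal Y|<\mu^{\aleph_0}$. We may assume that each $Y\in\mathcal Y$ is
closed under $p$-parts, and we fix a one-to-one $o_Y:Y\to\lambda$. Given an
embedding $f:G_a\to H$, with $G_a$ as in \S2, cover its range by a subfamily
$\mathcal Y'$ of size less than $\lambda$. Let $E$ be the club of ordinals
closed under the partial functions $\alpha\mapsto o_Y(f(x_{p,\alpha}))$, for
$Y\in\mathcal Y'$ and $p\in\bP$, and under their inverses. Choose $c\in\cC$
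with $\Rang(c)\subseteq E$, and then $Y\in\mathcal Y'$ containing
$h=f(y_{a,c})$. Every $h_p$ is in $Y$, so as in \S2
\[c(a(p))\le o_Y(h_p)<c(a(p)+1).\]
Thus $(Y,c,h)$ determines $a$. Since $h\in Y$, there are at most
$|\mathcal Y|\cdot\lambda<\mu^{\aleph_0}$ such triples.
\end{Proof}

\section{Problems}

Two questions from \cite[\S11]{552} are not settled by these arguments.

\begin{Problem}
Let $\cf(\mu)=\aleph_0$, let $\theta^{\aleph_0}<\mu$ for all $\theta<\mu$, and
let $\lambda=\mu^+<\mu^{\aleph_0}$. Can $\K^{rtf}_\lambda$ have a universal
member? By \ref{succ}, the conclusion of \ref{guess} would have to fail.
\end{Problem}

\begin{Problem}
Can assumption (b) be dropped from \ref{pgroups}? For
$\beth_\omega<\mu^+$, Shelah \cite{622} shows without it that
$\K^{rs(p)}_\lambda$ has no universal member.
\end{Problem}

\end{document}
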